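\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\drev}{d_{\mathrm{rev}}}
\newcommand{\UG}{\mathcal{U}}

\title{Hardness of Approximating the Median under Genome Rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{reversal median} problem asks for a gene order whose total reversal distance to $m$ given gene orders is minimum. Returning the best input gives a $(2-2/m)$-approximation. The problem is known to be APX-hard, and it has remained open whether some constant factor below $2$ is achievable for all $m$.

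We show that the answer is negative under the Unique Games Conjecture: for every $\delta>0$, it is NP-hard to approximate the reversal median within $2-\delta$. Without the conjecture, we prove NP-hardness within $4/3-\delta$. Both bounds hold for signed and unsigned reversals, for the double-cut-and-join, block-interchange and Cayley distances, and for the center as well as the median.

The main step adapts the encoding argument of Chakraborty, Das and Krauthgamer for the Ulam median. We use it to show that two independent random matchings form few alternating cycles, provided that every large part of each one keeps a small constant fraction of its possible entropy.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given points $A_1,\dots,A_m$ of a metric space, a \emph{median} is a point $Y$ of the space that minimizes
\[
  \sum_{i=1}^m \operatorname{dist}(Y,A_i),
\]
and a \emph{center} is a point that minimizes $\max_i \operatorname{dist}(Y,A_i)$. In every metric, the best input point is a $(2-2/m)$-approximate median, and any input point is a $2$-approximate center. The first question about a particular metric is therefore whether its structure allows a better constant.

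For two standard metrics on permutations it does. The median under Kendall's tau distance has a PTAS~\cite{KS07}. For the Ulam metric, Chakraborty, Das and Krauthgamer~\cite{CDK21} gave a $(2-\delta)$-approximation for a constant $\delta>0$. Subsequent work lowered the factor to $1.968$~\cite{CDN26} and showed that factors below $35/34$ are NP-hard~\cite{ACC26}.

We consider the metrics of comparative genomics, which count the rearrangements needed to turn one gene order into another~\cite{FLRTV09}. The two most widely used are the \emph{signed reversal} distance~\cite{HP99} and the \emph{double-cut-and-join} (DCJ) distance~\cite{YAF05,BMS06}. Closely related are the \emph{unsigned reversal} distance, the \emph{block-interchange} distance~\cite{Chr96}, and the \emph{Cayley} distance, which counts swaps of two elements. We call these five the \emph{rearrangement distances}; see Section~\ref{sec:prelim} for definitions. A median is a most parsimonious common ancestor of the input genomes, and computing one is a basic step in reconstructing phylogenies from gene orders~\cite{BP02}.

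Caprara~\cite{Cap99,Cap03} proved that the reversal median is NP-hard, and indeed APX-hard, already for three genomes. NP-hardness is also known for the DCJ median~\cite{TZS09}, the Cayley median~\cite{CLM24} and the Cayley center~\cite{Pop07,BBGH15}. To our knowledge, no constant factor below $2$ was known for any of these problems when $m$ is part of the input, and no lower bound stronger than APX-hardness. Our main result closes this gap under Khot's Unique Games Conjecture~\cite{Kho02} (see Section~\ref{sec:main}).

\begin{theorem}\label{thm:main}
Assume the Unique Games Conjecture. For every $\delta>0$ and each of the five rearrangement distances, it is NP-hard to approximate the median, and also the center, within a factor of $2-\delta$.
\end{theorem}

The same reduction gives an unconditional bound when we start from the 2-to-2 Games Theorem~\cite{KMS18}, in the form due to Bhangale and Khot~\cite{BK19}.

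\begin{theorem}\label{thm:uncond}
For every $\delta>0$ and each of the five rearrangement distances, it is NP-hard to approximate the median, and also the center, within a factor of $4/3-\delta$.
\end{theorem}

A genome can be viewed as a matching, and two genomes are close only if their union has many cycles. Both theorems rest on a bound for the number of cycles in a probabilistic model. Let $g$ be a random matching, not necessarily perfect, on a set of $2t$ points. We call $g$ \emph{$\alpha$-diffuse} if
\begin{equation}\label{eq:diffuse}
  \sum_{T:\,|T|=s}\Pr[T\subseteq g]^2\le t^{-\alpha s}
  \qquad\text{for every integer } s\ge t/\sqrt{\log t},
\end{equation}
where $T$ ranges over matchings with $s$ edges. This is a variant of the spread condition in~\cite{ALWZ21}. Let $\cyc(f,g)$ denote the number of alternating cycles in $f\cup g$. We prove the following in Section~\ref{sec:prob}.

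\begin{theorem}\label{thm:cycles}
For every $\alpha,\eps\in(0,1)$ there is $t_0$ such that for all $t\ge t_0$, any two independent $\alpha$-diffuse matchings $f,g$ on the same $2t$ points satisfy $\E[\cyc(f,g)]\le\eps t$.
\end{theorem}

For uniformly random matchings this is an easy first-moment calculation. The reduction needs it for arbitrarily small $\alpha$, where that calculation gives nothing.

\begin{remark}
The number of inputs in Theorems~\ref{thm:main} and~\ref{thm:uncond} is polynomial in the number $n$ of genes. If the reduction may be randomized, then $O(\log n)$ inputs suffice (Remark~\ref{rem:log}). We prove nothing new for a fixed number of inputs.
\end{remark}

\subsection{Technical Overview}\label{sec:overview}

\paragraph*{Locating the hard instances.}
The analysis in~\cite{CDK21} begins with the situation in which the best input loses a factor of $2$. The inputs are then at distance about $\ell$ from the median and about $2\ell$ from one another. In the Ulam metric this forces their errors to be spread out, and a vote among the inputs recovers the median.

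Let us apply the same reasoning to the DCJ distance. Voting now means choosing a genome that shares as many edges as possible with the inputs, which is a maximum-weight matching problem. Its cost is at most $\sum_i|A_i\setminus M|$, where $M$ is a median. A cycle of $M\cup A_i$ with $j\ge2$ edges from each matching contributes $j$ to this sum and $j-1$ to the optimum. So voting beats factor $2$ unless nearly all of the cost comes from cycles with $j=2$. In the extreme case, $M$ shares no edge with any input and, viewed as an involution, commutes with all of them. A hard instance should thus hide an approximate symmetry of its inputs.

\paragraph*{Hiding a symmetry.}
We divide the points into \emph{fibers} of constant size $2t$. The intended median matches points within each fiber, and each input joins pairs of fibers by bijections. If such a bijection carries the matching of one fiber to that of the other, we get $t$ cycles, at half the maximum possible cost. These conditions form a unique game whose labels are matchings. Hardness of finding approximate isomorphisms was studied before by O'Donnell, Wright, Wu and Zhou~\cite{OWWZ14}.

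The usual soundness guarantee of a unique game is too weak here, because two matchings with no common edge can still form $t/2$ cycles. We use the long-code test of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO07}, folded over a product of two symmetric groups. Conditioned on the randomness shared by its two queries, the answers are independent. If the game has small value, they are also diffuse, with $\alpha$ proportional to the noise rate. Theorem~\ref{thm:cycles} then bounds the number of cycles. A switching argument extends the bound to medians that do not respect the fibers.

\paragraph*{Many cycles give a short encoding.}
To lower bound the median objective of random permutations, Chakraborty, Das and Krauthgamer show that an unexpectedly close permutation would let one describe the randomness with too few bits. This is the idea behind Theorem~\ref{thm:cycles}. In their setting, saving a small fraction of the bits is a contradiction. Our matchings may have only an $\alpha$ fraction of the full entropy, so we must describe a large part of $g$ almost for free.

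The description is a small random sample $S$ of the edges of $g$. The decoder knows the distribution of $f$. It follows short walks made of edges of $S$ and of fresh copies of $f$, and each walk votes for the edge that would close it into a cycle. Only $O(t)$ pairs get a constant share of the votes, so $O(t)$ further bits identify the correct ones. A similar use of a small sample appears in the container method of Kleitman and Winston~\cite{KW82}. The votes are reliable only if different walks rarely use a common edge of $g$, and we establish this by induction on the length of the walks.

\subsection{Conclusion}\label{sec:conclusion}

Under the Unique Games Conjecture, the approximation threshold of the median and of the center is exactly $2$ for all five rearrangement distances. This separates their medians from the Ulam and Kendall medians. Two questions remain. The first is whether $2-2/m$ is optimal for each fixed $m$, in particular whether $4/3$ is optimal for the median of three genomes. The second concerns the transposition distance, which our argument does not cover.

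\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Let $[n]=\{1,\dots,n\}$. A matching need not be perfect. We also regard a matching $g$ as a partial function, where $g(a)$ is the partner of $a$. An equality between values of partial functions includes the assertion that both are defined. The union of two matchings $f,g$ consists of alternating paths and alternating cycles. The \emph{length} of a cycle is its number of $f$-edges, and a common edge counts as a cycle of length $1$. For a permutation $h$ of the points, $h\cdot g$ is the image of $g$ under $h$. The input to the median and center problems is a list, in which repetitions are allowed.

\paragraph*{Genomes and their distances.}
Each of $n$ genes has two \emph{extremities}, a tail and a head. Let $G$ be the perfect matching that joins the tail of each gene to its head. A \emph{genome} is a perfect matching $A$ on the $2n$ extremities, and its \emph{chromosomes} are the cycles of $G\cup A$. A DCJ operation replaces two edges of a genome by two other edges on the same four points. The DCJ distance is~\cite{YAF05,BMS06}
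\[
  d(A,B)=n-\cyc(A,B).
\]

Call a genome \emph{positive} if each of its edges joins a head to a tail. Positive genomes correspond to permutations of $[n]$, by mapping each gene to its successor. Under this correspondence $d$ is the Cayley distance.

A genome with one chromosome corresponds to a signed permutation of $[n-1]$, obtained by reading the chromosome from the head of gene $n$ to the tail of gene $n$. A signed reversal reverses a segment and flips its signs; we write $\drev$ for the resulting distance. Positive genomes with one chromosome correspond to unsigned permutations of $[n-1]$. An unsigned reversal reverses a segment of such a permutation, and a block interchange exchanges two disjoint segments. The block-interchange distance equals $d/2$~\cite{Chr96}.

For genomes $A,B$ with one chromosome, write the extremities on a line in the order given by $A$, so that each edge of $A$ joins two consecutive points. The \emph{span} of a cycle of $A\cup B$ is the shortest interval that contains it. Let $\nu(A,B)$ be the maximum number of cycles of length at least $2$ with pairwise disjoint spans.

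\begin{theorem}[Hannenhalli and Pevzner~\cite{HP99}]\label{thm:hp}
$d(A,B)\le\drev(A,B)\le d(A,B)+\nu(A,B)+2$.
\end{theorem}

Their exact formula says that $\drev-d$ is the number of hurdles, plus $0$ or $1$. All hurdles but at most one occupy pairwise disjoint intervals, and each contains a cycle of length at least $2$. This gives the form above.

\paragraph*{Unique games.}
A unique game $\UG$ with $R$ labels is a bipartite multigraph $(U,V,E)$, regular on the side $U$, with a permutation $\pi_e$ of $[R]$ for every edge. A labeling $\ell:U\cup V\to[R]$ satisfies $e=(u,v)$ if $\ell(u)=\pi_e(\ell(v))$. Let $\val(\UG)$ be the maximum fraction of satisfied edges. Let $\val_2(\UG)$ be the maximum, over labelings, of the probability that two independent uniform edges at a uniform $u\in U$ are both satisfied. By convexity, $\val_2(\UG)\ge\val(\UG)^2$.

The Unique Games Conjecture~\cite{Kho02} states that for every $\eta>0$ there is $R$ for which it is NP-hard to distinguish $\val(\UG)\ge1-\eta$ from $\val(\UG)\le\eta$. The regularity assumption loses no generality~\cite{KR08}. The following is known unconditionally.

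\begin{theorem}[Bhangale and Khot~\cite{BK19}]\label{thm:bk}
For every $\eta>0$ there is $R$ for which it is NP-hard to distinguish the following cases: some labeling satisfies all the edges at a $1/2-\eta$ fraction of the vertices of $U$, and hence $\val_2(\UG)\ge1/2-\eta$; or $\val(\UG)\le\eta$.
\end{theorem}

\paragraph*{Noise stability.}
Let $\Omega$ be a finite set with the uniform measure, and let $\psi:\Omega^R\to[0,1]$ have Efron--Stein decomposition $\sum_{I\subseteq[R]}\psi_I$. Write $\Inf_i^{\le k}(\psi)=\sum_{I\ni i,\,|I|\le k}\E[\psi_I^2]$. These influences are convex in $\psi$, each is at most $1$, and their sum over $i$ is at most $k$. Let $\mathsf N_\rho\psi(w)$ be the expectation of $\psi$ when each coordinate of $w$ is independently resampled with probability $1-\rho$.

\begin{theorem}[Mossel, O'Donnell and Oleszkiewicz~\cite{MOO10}]\label{thm:moo}
For every $\Omega$, $\rho\in(0,1)$ and $\xi>0$ there are $k$ and $\tau>0$ such that, for all $R$, every $\psi:\Omega^R\to[0,1]$ with $\max_i\Inf_i^{\le k}(\psi)\le\tau$ satisfies
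$\E[\psi\cdot\mathsf N_\rho\psi]\le(\E\psi)^{2/(1+\rho)}+\xi$.
\end{theorem}

This is the Majority Is Stablest theorem for product spaces. Its main term is the Gaussian noise stability of a half-line of measure $\E\psi$, which we have bounded by $(\E\psi)^{2/(1+\rho)}$ using Gaussian hypercontractivity.

\paragraph*{Almost independent permutations.}
The last tool serves only to make the reduction deterministic.

\begin{theorem}[Kassabov~\cite{Kas07}; see also~\cite{KNR09}]\label{thm:perm}
Fix $K$. Given $q$ and $\zeta>0$, one can construct in time $\mathrm{poly}(q,1/\zeta)$ a list of permutations of $[q]$ with the following property. The image of any tuple of at most $K$ distinct points under a uniform member of the list is within statistical distance $\zeta$ of its image under a uniform permutation.
\end{theorem}

The list consists of the endpoints of all lazy walks of length $O(K\log q+\log(1/\zeta))$ from the identity in Kassabov's explicit bounded-degree Cayley expander on the symmetric group.

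\section{Optimality of the 2-approximation}\label{sec:main}

In this section we prove the following reduction and derive Theorems~\ref{thm:main} and~\ref{thm:uncond} from it. Throughout, $\eps=1/L$ for an integer $L\ge20$.

\begin{theorem}\label{thm:reduction}
For every such $\eps$ there is $\eta\in(0,\eps)$ for which the following holds. For each fixed $R$, a deterministic polynomial-time algorithm maps a unique game $\UG$ with $R$ labels to positive one-chromosome genomes $A_1,\dots,A_m$ on $n$ genes, such that:
\begin{enumerate}
\item Some positive one-chromosome genome $M$ has $\drev(M,A_i)\le(1-\frac12\val_2(\UG)+9\eps)n$ for all $i$.
\item If $\val(\UG)\le\eta$, then every genome $Y$ has $\frac1m\sum_i d(Y,A_i)\ge(1-6\eps)n$.
\end{enumerate}
\end{theorem}

We pass through an intermediate problem. Let $F$ be the union of disjoint sets $F_0,F_1$ of size $t$, and let $\Gamma$ be the group of permutations of $F$ that preserve $F_0$ and $F_1$. A \emph{test system} consists of a set $X$ of variables and a list of \emph{tests} $(y,h,y',h')\in X\times\Gamma\times X\times\Gamma$. An \emph{assignment} $a$ gives each variable $y$ a matching $a(y)$ on $F$.

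\begin{lemma}\label{lem:tests}
For every $\eps$ there are $t$ and $\eta\in(0,\eps)$ such that, for each fixed $R$, a unique game $\UG$ with $R$ labels can be mapped in polynomial time to a test system with these properties.
\begin{enumerate}
\item Some assignment $a$ of perfect matchings between $F_0$ and $F_1$ has $h\cdot a(y)=h'\cdot a(y')$ for at least a $\val_2(\UG)-2\eps$ fraction of the tests.
\item If $\val(\UG)\le\eta$, then for every two assignments $a,a'$, the average of $\cyc(h\cdot a(y),\,h'\cdot a'(y'))$ over the tests is at most $5\eps t$.
\end{enumerate}
\end{lemma}

We prove this lemma in Section~\ref{sec:tests}. Taking it for granted, we now describe the genomes.

\paragraph*{The construction.}
Let $N=6tL^2$. There are $L$ \emph{layers}, numbered modulo $L$. Each layer contains $N$ copies of every test, and we call these copies \emph{bundles}. A bundle in layer $\lambda$ with test $(y,h,y',h')$ has a left \emph{slot} of \emph{class} $(y,\mathrm{left},\lambda)$ and a right slot of class $(y',\mathrm{right},\lambda)$.

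For every class, create as many \emph{fibers} as it has slots. A fiber $O$ is a fresh copy $\{O\}\times F$ of $F$. Every nonempty class has at least $N$ fibers. The points of all the fibers are the $2n$ extremities, so there are $n/(2t)$ bundles. In particular $\eps n\ge2$.

In a left fiber, the copies of $F_0$ are tails and the copies of $F_1$ are heads. In a right fiber the roles are exchanged. Form the genes by matching, in any way, the tails of layer $\lambda$ with the heads of layer $\lambda+1$ for every $\lambda$.

A \emph{placement} $\sigma$ puts the fibers into the slots, bijectively within each class. It defines a genome $A_\sigma$ as follows. For every bundle, with test $(y,h,y',h')$ and with fibers $O,O'$ in its left and right slots, $A_\sigma$ contains the $2t$ edges
\begin{equation}\label{eq:bundle}
  \{(O,h^{-1}(p)),\ (O',h'^{-1}(p))\},\qquad p\in F .
\end{equation}
Call a genome \emph{layered} if it is positive and each of its edges stays within a layer. Every $A_\sigma$ is layered.

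\subsection{Counting the cycles}\label{sec:count}

\begin{lemma}\label{lem:complete}
There is a layered genome $M_0$ such that $\cyc(M_0,A_\sigma)\ge(\frac12\val_2(\UG)-\eps)n$ for every placement $\sigma$.
\end{lemma}

\begin{proof}
Take $a$ from the first part of Lemma~\ref{lem:tests}. Let $M_0$ contain a copy of $a(y)$ inside every fiber whose class has variable $y$. Consider a bundle with $h\cdot a(y)=h'\cdot a(y')$. By~\eqref{eq:bundle}, each of the $t$ edges of this common matching gives a cycle of length $2$ on the two fibers of the bundle. There are at least $(\val_2(\UG)-2\eps)n/(2t)$ such bundles.
\end{proof}

Call a cycle \emph{short} if its length is at most $L$.

\begin{lemma}\label{lem:sound}
Suppose $\val(\UG)\le\eta$. For every genome $Y$ and a uniformly random placement $\sigma$, the expected number of short cycles in $Y\cup A_\sigma$ is at most $\frac72\eps n$.
\end{lemma}

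\begin{proof}
Fix $Y$. An \emph{excursion} under $\sigma$ is an alternating path of $Y\cup A_\sigma$ that starts and ends with a $Y$-edge and has at most $L$ edges of $Y$. For a fiber $O$, let $W(O,\sigma)$ contain the pair $\{p,p'\}\subseteq F$ whenever an excursion joins $(O,p)$ to $(O,p')$ and has no interior point in $O$. There is only one alternating walk that leaves a given point along its $Y$-edge. Hence $W(O,\sigma)$ is a matching on $F$, and the excursions that start in $O$ end in at most $2tL$ different fibers.

\begin{claim}\label{clm:switch}
Let $b$ be a bundle with test $(y,h,y',h')$. Under a uniform placement, the expected number of short cycles that use an edge of $b$ is at most
\[
  \E\big[\cyc(h\cdot W(O,\sigma),\ h'\cdot W(O',\sigma))\big]+2\eps t .
\]
Here $\sigma$ is a uniform placement, $O$ and $O'$ are uniform fibers from the classes of the left and right slots of $b$, and the three are independent.
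\end{claim}

\begin{proof}
Let $s,s'$ be the slots of $b$. Let $\sigma_0$ be a uniform placement, and let $O,O'$ be the fibers that it puts in $s,s'$. Independently choose uniform slots $r,r'$ in the classes of $s,s'$. Obtain $\sigma$ from $\sigma_0$ by exchanging the occupants of $s$ and $r$, and those of $s'$ and $r'$. Then $\sigma$ is uniform and independent of $(r,r')$, and it puts $O,O'$ in $r,r'$. So $(\sigma,O,O')$ has the stated distribution.

Let $\mathcal C$ be the set of short cycles of $Y\cup A_{\sigma_0}$ that use an edge of $b$. Then $|\mathcal C|\le2t$, and these cycles use at most $2tL$ bundles. Consider two bad events.
\begin{itemize}
\item The slot $r$ or $r'$ belongs to a bundle used by $\mathcal C$. Since $(r,r')$ is independent of $\sigma_0$, this has probability at most $4tL/N$.
\item Some excursion under $\sigma$ joins $O$ to $O'$. Since $O'$ is independent of $(\sigma,O)$, this has probability at most $2tL/N$.
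\end{itemize}
Together they have probability at most $\eps$, and so contribute at most $2\eps t$ to $\E|\mathcal C|$.

Suppose neither occurs. Deleting the edges of $b$ cuts the cycles of $\mathcal C$ into excursions under $\sigma_0$, each with its ends in $O\cup O'$ and no interior point there. The switch does not affect the bundles that these excursions use, so they are excursions under $\sigma$ too. Each therefore has both ends in $O$ or both ends in $O'$, and the two kinds alternate along a cycle.

Label each edge of $b$ by its index $p$ in~\eqref{eq:bundle}. An excursion of the first kind between the edges labeled $p$ and $p'$ gives $\{p,p'\}\in h\cdot W(O,\sigma)$, and one of the second kind gives $\{p,p'\}\in h'\cdot W(O',\sigma)$. So the labels on each cycle of $\mathcal C$ form an alternating cycle of these two matchings. Different cycles have disjoint sets of labels, and the claim follows.
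\end{proof}

Now fix $\sigma$ and a layer, and choose one uniform fiber independently from each nonempty class of that layer. The matchings $W(O,\sigma)$ of the chosen left fibers form an assignment $a$, and those of the chosen right fibers form an assignment $a'$. (A variable with an empty class gets the empty matching.) By the second part of Lemma~\ref{lem:tests}, the expectation in Claim~\ref{clm:switch} is at most $5\eps t$ on average over the bundles. Summing over all $n/(2t)$ bundles gives $\frac72\eps n$.
\end{proof}

We next replace the set of all placements by a short list.

\begin{lemma}\label{lem:derand}
One can construct placements $\sigma_1,\dots,\sigma_m$ in polynomial time such that, if $\val(\UG)\le\eta$, then every genome $Y$ satisfies $\frac1m\sum_i\cyc(Y,A_{\sigma_i})\le5\eps n$.
\end{lemma}

\begin{proof}
Let $K=2L$. Call an event \emph{elementary} if it prescribes the slots of at most $K$ given fibers. For each class take the list from Theorem~\ref{thm:perm} with $\zeta=n^{-4L}/(2K)$, and let $\Lambda$ be the largest list length. Pick a prime $q\ge\Lambda/\zeta$ of polynomial size, and identify the nonempty classes with distinct elements of $\mathbb F_q$. Each polynomial of degree less than $K$ over $\mathbb F_q$ defines a placement: its value at a class, reduced modulo the length of that class's list, selects a permutation. The values of a uniform polynomial at any $K$ classes are independent and uniform. So among these $m=q^K$ placements, the frequency of each elementary event is within $K(\zeta+\Lambda/q)\le n^{-4L}$ of its probability under a uniform placement.

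Fix $Y$. A potential short cycle is specified by a sequence of at most $L$ oriented edges of $Y$, so there are at most $L(2n)^L$ of them. Whether it occurs is determined by the slots of the at most $K$ fibers that it meets. Its occurrence is thus a disjoint union of at most $n^{2L}$ elementary events. Hence the average number of short cycles differs from the expectation in Lemma~\ref{lem:sound} by at most $L(2n)^Ln^{-2L}\le1\le\eps n/2$. Finally, at most $n/L=\eps n$ cycles are not short.
\end{proof}

\begin{remark}\label{rem:log}
One may instead draw $m$ independent uniform placements. Exchanging two fibers in one placement changes $\sum_i\cyc(Y,A_{\sigma_i})$ by at most $4t$, and each placement has $n/t$ fibers. By Azuma's inequality, this sum exceeds its mean by $\eps mn/2$ with probability at most $\exp(-\eps^2mn/(128t))$. There are at most $(2n)^n$ genomes $Y$, so $m=O(\log n)$ placements satisfy the conclusion of Lemma~\ref{lem:derand} with high probability.
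\end{remark}

\subsection{Passing to a single chromosome}\label{sec:single}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Along a chromosome of a layered genome, the layer increases by one modulo $L$ at every gene. So a layered genome has at most $\eps n$ chromosomes. Given two edges on different chromosomes, exchanging their tails is a DCJ operation that merges the chromosomes and keeps the genome positive. Using at most $\eps n$ such operations each, turn $A_{\sigma_i}$ into a one-chromosome genome $A_i$, and $M_0$ into a one-chromosome genome $M$. The reduction outputs $A_1,\dots,A_m$.

The second item follows from Lemma~\ref{lem:derand} and the triangle inequality. For the first item, Lemma~\ref{lem:complete} and the triangle inequality give
\[
  d(M,A_i)\le\big(1-\tfrac12\val_2(\UG)+3\eps\big)n .
\]
By Theorem~\ref{thm:hp} and $\eps n\ge2$, it suffices to show that $\nu(M,A_i)\le5\eps n$.

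Take cycles of $M\cup A_i$ of length at least $2$ with disjoint spans. At most $2\eps n$ of the spans contain an edge of $M\setminus M_0$. At most $2\eps n$ of the cycles contain an edge of $A_i\setminus A_{\sigma_i}$. Every remaining cycle lies in one layer, so the first and last $M$-edges of its span are distinct edges of the same layer. All the $M$-edges between them belong to $M_0$, and hence the span contains at least $L$ genes. There are at most $\eps n$ such spans.
\end{proof}

\subsection{The five distances}\label{sec:five}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uncond}]
Apply Theorem~\ref{thm:reduction} to a gap problem whose yes-instances have $\val_2(\UG)\ge\beta$ and whose no-instances have $\val(\UG)\le\eta$. The Unique Games Conjecture allows $\beta=(1-\eta)^2$, and Theorem~\ref{thm:bk} allows $\beta=1/2-\eta$.

The genome $M$ is a feasible solution for the signed reversal, DCJ, Cayley and block-interchange distances, and every feasible solution for these distances is a genome. Recall that $d\le\drev$, that the Cayley distance is $d$, and that the block-interchange distance is $d/2$. The first item of Theorem~\ref{thm:reduction} bounds the maximum distance from above, and the second bounds the average distance from below. So for each of these four distances, both the median and the center have gap
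\[
  \frac{1-6\eps}{1-\beta/2+9\eps}.
\]
As $\eps\to0$, this tends to $2$ in the first case and to $4/3$ in the second.

For unsigned reversals, replace each gene of a signed permutation by a run of $B=2mn+2$ new elements, written forwards if the gene is positive and backwards otherwise. An unsigned reversal simulates a signed one, so the upper bound persists.

Conversely, suppose that an unsigned permutation $Y$ has total distance at most $mn$ from the expanded inputs. Fix a shortest sequence of reversals from each input to $Y$. Together they make at most $2mn<B-1$ cuts. Hence there is an index $j\in[B-1]$ such that no cut ever falls between the $j$th and $(j+1)$st elements of any run. Keep only these two elements of every run, and read each pair as a signed gene. Every reversal becomes a signed reversal or does nothing. Thus $Y$ becomes a signed permutation whose distance to each input is no larger than before, and the lower bound persists too. One can find such a signed permutation from $Y$ by trying all $j$.
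\end{proof}

\section{From Unique Games to Test Systems}\label{sec:tests}

In this section we prove Lemma~\ref{lem:tests}, assuming Theorem~\ref{thm:cycles}. The test and the decoding of influential coordinates follow~\cite{KKMO07}. Let $t$ be sufficiently large in terms of $\eps$.

\paragraph*{The tests.}
The variables are the pairs $(v,x)$ with $v\in V$, $x\in\Gamma^R$ and $x_1$ equal to the identity. For $h\in\Gamma$ and $x\in\Gamma^R$, write $hx=(hx_1,\dots,hx_R)$ and $(x\circ\pi)_i=x_{\pi(i)}$. A \emph{seed} is a pair $(u,w)\in U\times\Gamma^R$. A \emph{query} from this seed is generated as follows.
\begin{enumerate}
\item Choose a uniform edge $e=(u,v)$ at $u$.
\item Obtain $w'$ from $w$ by resampling each coordinate independently with probability $\eps$.
\item Put $x=w'\circ\pi_e$, and output the variable $y=(v,x_1^{-1}x)$ and the element $h=x_1$.
\end{enumerate}
A test consists of two independent queries from one uniform seed. Since $t$, $R$ and $1/\eps$ are fixed integers, this is the uniform distribution on a list of polynomial length.

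For an assignment $a$ and any $x\in\Gamma^R$, define $a_v(x)=x_1\cdot a(v,x_1^{-1}x)$. The \emph{answer} $h\cdot a(y)$ to a query equals $a_v(w'\circ\pi_e)$.

\paragraph*{Completeness.}
Let $\ell$ attain $\val_2(\UG)$, and fix a perfect matching $J$ between $F_0$ and $F_1$. Set $a(v,x)=x_{\ell(v)}\cdot J$. Then $a_v(x)=x_{\ell(v)}\cdot J$ for all $x\in\Gamma^R$. If both edges of a test are satisfied and neither query resamples coordinate $\ell(u)$, both answers equal $w_{\ell(u)}\cdot J$. This has probability at least $\val_2(\UG)-2\eps$, which proves the first part of the lemma.

\paragraph*{Soundness.}
The second part rests on the following claim.

\begin{claim}\label{clm:diffuse}
There is $\eta\in(0,\eps)$, independent of $R$, such that if $\val(\UG)\le\eta$, then the following holds for every assignment $a$. For all but a $2\eps$ fraction of the seeds, the answer to a random query from that seed is $(\eps/10)$-diffuse.
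\end{claim}

\begin{proof}
For a matching $T$ on $F$, define
\[
  \phi_{v,T}(x)=\mathbf 1[T\subseteq a_v(x)],
  \qquad
  \psi_{u,T}(w)=\E_{e=(u,v)}\,\phi_{v,T}(w\circ\pi_e).
\]
The answer to a query from $(u,w)$ contains $T$ with probability $\mathsf N_{1-\eps}\psi_{u,T}(w)$.

Let $Q$ be the number of matchings on $F$. Take $k,\tau$ from Theorem~\ref{thm:moo} with $\Omega=\Gamma$, $\rho=(1-\eps)^2$ and $\xi=t^{-t}/Q$. Call $u$ \emph{bad} if $\Inf_i^{\le k}(\psi_{u,T})>\tau$ for some $i$ and $T$, and \emph{good} otherwise.

Label each bad $u$ with such an $i$. By convexity, at least a $\tau/2$ fraction of the edges $e=(u,v)$ have $\Inf^{\le k}_{\pi_e^{-1}(i)}(\phi_{v,T})\ge\tau/2$. Label each $v$ with a uniform coordinate among those that have influence at least $\tau/2$ on some $\phi_{v,T}$, if there are any. There are at most $2kQ/\tau$ such coordinates. If at least an $\eps$ fraction of $U$ is bad, this labeling satisfies in expectation at least an $\eps\tau^2/(4kQ)$ fraction of the edges. We choose $\eta$ below this number, so less than an $\eps$ fraction of $U$ is bad.

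Next we bound the means. Let $|T|=s\le t$. For uniform $x$, the element $x_1$ is uniform and independent of $x_1^{-1}x$. Condition on the latter, and reveal the images under $x_1^{-1}$ of the endpoints of $\lfloor s/4\rfloor$ edges of $T$, one at a time. The second endpoint of each edge has at least $t/2$ equally likely images, and at most one of them is consistent with $T\subseteq a_v(x)$. Also, a matching on $F$ has at most $2^t$ subsets. Therefore
\[
  \E\psi_{u,T}\le(2/t)^{\lfloor s/4\rfloor}
  \qquad\text{and}\qquad
  \sum_{|T|=s}\E\psi_{u,T}\le2^t .
\]
We have $\E[(\mathsf N_{1-\eps}\psi)^2]=\E[\psi\cdot\mathsf N_\rho\psi]$ and $2/(1+\rho)\ge1+\eps$. So for good $u$ and $t/\sqrt{\log t}\le s\le t$, Theorem~\ref{thm:moo} gives
\[
  \E_w\sum_{|T|=s}\big(\mathsf N_{1-\eps}\psi_{u,T}(w)\big)^2
  \le 2^t(2/t)^{\eps\lfloor s/4\rfloor}+t^{-t}
  \le t^{-\eps s/5}.
\]
The last step holds for large $t$, because $2^t=t^{o(s)}$ in this range. By Markov's inequality, the sum exceeds $t^{-\eps s/10}$ for at most a $t^{-\eps s/10}$ fraction of the vectors $w$. For large $t$, these fractions add up over $s$ to at most $\eps$.
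\end{proof}

Now let $a,a'$ be two assignments. Given the seed of a test, the matchings $h\cdot a(y)$ and $h'\cdot a'(y')$ are independent. For all but a $4\eps$ fraction of the seeds both are $(\eps/10)$-diffuse, and then they form at most $\eps t$ cycles in expectation by Theorem~\ref{thm:cycles}. They never form more than $t$ cycles. The average is thus at most $5\eps t$, and Lemma~\ref{lem:tests} follows. \qed

\section{Alternating Cycles in a Probabilistic Model}\label{sec:prob}

In this section we prove Theorem~\ref{thm:cycles}. Fix $\alpha\in(0,1)$, and let $f,g$ be independent $\alpha$-diffuse matchings on a set $F$ of $2t$ points. We write $o(1)$ for quantities that tend to $0$ as $t\to\infty$, uniformly over the two distributions. We write $\E_p$ for the average over $p\in F$.

For $j\ge1$, define the partial function
\[
  P_j^f=(f\circ g)^{j-1}\circ f ,
\]
which follows an alternating walk with $j$ edges of $f$ and $j-1$ edges of $g$. The walk can be reversed, so $P_j^f(p)=p'$ implies $P_j^f(p')=p$. For fixed $g$, let
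\[
  \mu_j(p)=\max_{p'\in F}\Pr_f[P_j^f(p)=p'],
  \qquad
  \kappa_j=\E_p\,\mu_j(p).
\]
We set $\mu_j$ to $0$ at an undefined argument. The quantity $\kappa_j$ depends on $g$, and it measures how well the end of the walk can be guessed without seeing $f$.

\begin{lemma}\label{lem:kappa}
For every fixed $j\ge1$, we have $\E_g\,\kappa_j=o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
If $p$ lies on an alternating cycle of length $j$, then $P_j^f(p)=g(p)$. Given $g$, this has probability at most $\mu_j(p)$. At most $\eps t/2$ cycles have length greater than $2/\eps$. Hence, by Lemma~\ref{lem:kappa},
\[
  \E[\cyc(f,g)]\le\frac{\eps t}{2}+2t\sum_{j\le2/\eps}\E_g\,\kappa_j
  =\Big(\frac\eps2+o(1)\Big)t. \qedhere
\]
\end{proof}

The rest of the section proves Lemma~\ref{lem:kappa} by induction on $j$. Let $f'$ be an independent copy of $f$, and write $\omega=(f,f')$. The square of the largest atom of a distribution is at most its collision probability. So for every fixed $g$,
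\begin{equation}\label{eq:collision}
  \kappa_j^2\le\E_p\,\mu_j(p)^2\le\E_p\Pr_\omega\big[P_j^f(p)=P_j^{f'}(p)\big].
\end{equation}
For $j=1$ the right side equals $\E|f\cap f'|/t$. With $s=\lceil t/\sqrt{\log t}\,\rceil$, condition~\eqref{eq:diffuse} gives $\Pr[|f\cap f'|\ge s]\le t^{-\alpha s}$. Thus $\kappa_1^2\le s/t+t^{-\alpha s}=o(1)$.

Now let $j\ge2$, and assume the lemma for all smaller indices. Fix $\gamma\in(0,1)$, and set
\[
  \delta=\alpha\gamma/10,\qquad \theta=\gamma\delta^{2j}.
\]

\subsection{Recovering edges from a sample}\label{sec:decode}

Throughout this subsection $g$ is fixed. Define the partial function
\[
  D_\omega=P_{j-1}^f\circ P_j^{f'}\circ f .
\]
Say that $\omega$ \emph{succeeds at $p$} if $D_\omega(p)=g(p)$, and let $q(p)$ be the probability of this event. Since $P_j^f=P_{j-1}^f\circ g\circ f$, a collision $P_j^f(x)=P_j^{f'}(x)$ implies that $\omega$ succeeds at $p=f(x)$. As $f$ is injective,~\eqref{eq:collision} gives
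\begin{equation}\label{eq:success}
  \kappa_j^2\le\E_p\,q(p).
\end{equation}

When $\omega$ succeeds at $p$, let $I_p(\omega)$ be the set of edges of $g$ that are used in evaluating $D_\omega(p)$. The last part of this walk is the reverse of the walk that evaluates $P_{j-1}^f(g(p))$. So $I_p(\omega)$ consists of the edges of $g$ at the points
\begin{equation}\label{eq:points}
  P_i^{f'}(f(p))\quad(1\le i\le j-1)
  \qquad\text{and}\qquad
  P_i^{f}(g(p))\quad(1\le i\le j-2).
\end{equation}
In particular $|I_p(\omega)|\le2j$. Let $c(p)$ be the probability that two independent copies $\omega,\tilde\omega$ both succeed at $p$ and $I_p(\omega)\cap I_p(\tilde\omega)\ne\emptyset$. We first show that such overlaps are controlled by shorter walks.

\begin{claim}\label{clm:overlap}
$\E_p\,c(p)\le8j\sum_{i<j}\kappa_i$.
\end{claim}

\begin{proof}
Condition on a copy $\tilde\omega$ that succeeds at $p$. The edges of $I_p(\tilde\omega)$ cover at most $4j$ points, and an overlap requires one of the points in~\eqref{eq:points} to be among them. The point $P_i^f(g(p))$ takes a given value with probability at most $\mu_i(g(p))$. Since $f'$ is independent of $f$, the point $P_i^{f'}(f(p))$ takes a given value with probability at most $\E_f\,\mu_i(f(p))$. Hence
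\[
  c(p)\le4j\sum_{i<j}\big(\mu_i(g(p))+\E_f\,\mu_i(f(p))\big).
\]
Now average over $p$, and use that $f$ and $g$ are injective.
\end{proof}

\paragraph*{The decoder.}
For any matching $S$ on $F$, let $D_\omega^S$ be obtained from the expression for $D_\omega$ by replacing every occurrence of $g$ with $S$. Define the set of \emph{candidates}
\[
  H(S)=\big\{\{p,p'\}:\ p\ne p',\ \Pr_\omega[D_\omega^S(p)=p']\ge\theta\big\}.
\]
This set depends only on $S$ and on the distribution of $f$. Each starting point $p$ contributes at most $1/\theta$ pairs, so $|H(S)|\le2t/\theta$.

From now on, let $S$ contain each edge of $g$ independently with probability $\delta$.

\begin{claim}\label{clm:vote}
$\displaystyle \E_p\,q(p)\le\frac{\E_S|g\cap H(S)|}{t}+\gamma+\delta^{-j}\sqrt{\E_p\,c(p)}$.
\end{claim}

\begin{proof}
Define the following function of $S$:
\[
  Z_p=\E_\omega\Big[\mathbf 1[\omega\text{ succeeds at }p\text{ and }I_p(\omega)\subseteq S]\cdot\delta^{-|I_p(\omega)|}\Big].
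\]
Then $\E_SZ_p=q(p)$, and
\[
  \operatorname{Var}_S(Z_p)
  =\E_{\omega,\tilde\omega}\Big[\mathbf 1[\text{both succeed at }p]\,\big(\delta^{-|I_p(\omega)\cap I_p(\tilde\omega)|}-1\big)\Big]
  \le\delta^{-2j}c(p).
\]
If $p$ is unmatched in $g$, then $q(p)=0$. Suppose it is matched. Whenever $\omega$ succeeds at $p$ and $I_p(\omega)\subseteq S$, we have $D_\omega^S(p)=g(p)$. Hence $\Pr_\omega[D_\omega^S(p)=g(p)]\ge\delta^{2j}Z_p$, and so $Z_p\ge\gamma$ implies $\{p,g(p)\}\in H(S)$. As $q(p)\le1$, in every case
\[
  q(p)\le\mathbf 1[p\text{ is covered by }g\cap H(S)]+\gamma+|Z_p-q(p)| .
\]
Average over $p$ and $S$, and apply the Cauchy--Schwarz inequality to the last term.
\end{proof}

\subsection{Bounding the length of the encoding}\label{sec:encode}

We now let $g$ be random and show that the decoder cannot recover many of its edges.

\begin{claim}\label{clm:encode}
$\E_{g,S}|g\cap H(S)|\le(\gamma+o(1))t$.
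\end{claim}

\begin{proof}
Let $s=\lceil\gamma t\rceil$. By Chebyshev's inequality, $|S|\le2\delta t$ with probability $1-o(1)$. Suppose that this holds and that $|g\cap H(S)|\ge s$. Choose $T\subseteq g\cap H(S)$ with $|T|=s$, and encode it in two parts.
\begin{enumerate}
\item Write down $S$. There are at most $(2t^2)^{2\delta t}$ possibilities.
\item Write one bit for each pair in $H(S)$, indicating whether it belongs to $T$. There are at most $2^{2t/\theta}$ possibilities.
\end{enumerate}
The decoder computes $H(S)$ from the first part, and then reads off $T$ from the second. So $T$ belongs to a family of at most $2^{O(t)}t^{4\delta t}$ matchings of size $s$, and this family does not depend on $g$.

For large $t$ we have $s\ge t/\sqrt{\log t}$. By~\eqref{eq:diffuse}, each member of the family is then contained in $g$ with probability at most $t^{-\alpha s/2}$. The probability that $g$ contains any of them is therefore at most
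\[
  2^{O(t)}\,t^{4\delta t-\alpha\gamma t/2}=2^{O(t)}\,t^{-\alpha\gamma t/10}=o(1).
\]
Thus $|g\cap H(S)|\le\gamma t$ with probability $1-o(1)$, and it is always at most $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
The case $j=1$ was shown above. For $j\ge2$, combine~\eqref{eq:success} with Claims~\ref{clm:overlap}, \ref{clm:vote} and~\ref{clm:encode}. By concavity of the square root,
\[
  (\E_g\,\kappa_j)^2\le\E_g\,\kappa_j^2
  \le2\gamma+o(1)+\delta^{-j}\Big(8j\sum_{i<j}\E_g\,\kappa_i\Big)^{1/2}.
\]
Here $j$ and $\delta$ do not depend on $t$, so the last term is $o(1)$ by the induction hypothesis. Since $\gamma>0$ was arbitrary, $\E_g\,\kappa_j=o(1)$.
\end{proof}

\end{document}
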